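# Online Bin Packing with Frequency Predictions: The Exact Price of Consistency

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online bin packing with frequency predictions, an algorithm is told, possibly wrongly, how often each item size will occur. For bin capacity $k$ and prediction error $\eta$, Angelopoulos, Kamali and Shadkami obtained competitive ratio $1+(2+5\epsilon)\eta k+\epsilon$. We improve this to $1+(k-1)\eta$, and the coefficient $k-1$ is optimal. We then show that any fixed loss in consistency buys robustness independent of $k$, and we find the exact tradeoff for all robustness values of at least 3. Namely, for $1<c\le 41/35$, the best robustness of a $c$-consistent algorithm, in the worst case over $k$, is

$$\frac38\max_{J\in\mathbb Z}\big(J^2-cJ(J-2)\big)=\frac{3c^2}{8(c-1)}-O(c-1).$$

For $41/35<c\le 11/8$, we prove that this formula is no longer attainable, but that it is within $1/8$ of the optimum.

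## 1 Introduction

In online bin packing, items arrive one at a time, and each must be assigned irrevocably to a bin that has room for it. The goal is to use few bins. Performance is measured by the asymptotic competitive ratio, which compares the number of bins used with the offline optimum on long inputs.

Predictions about the input can improve this ratio, but they may be wrong. An algorithm with predictions is therefore judged by its *consistency* (its ratio when the prediction is correct), its *robustness* (its ratio under an arbitrary prediction), and its behavior in between [9].

Angelopoulos, Kamali and Shadkami [2] introduced predictions of the *frequencies* of the item sizes, for integer sizes and bin capacity $k$. Their algorithm ProfilePacking has ratio $1+(2+5\epsilon)\eta k+\epsilon$, where $\eta$ is the $L_1$ error. Their algorithm Hybrid interpolates between this bound and the ratio of a classical algorithm. Its robustness guarantee is linear in $k$ whenever the prediction is used at all. They also proved that consistency $1+\alpha$, for $\alpha<1/k$, forces robustness at least $(1-\alpha k)k/2$, a quantity that never exceeds $1/(8\alpha)$. These results leave open whether consistency $1.1$, say, is compatible with robustness bounded independently of $k$.

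### 1.1 Contribution

We give a deterministic algorithm, BudgetPacking, together with lower bounds that also hold for randomized algorithms. For $1<c\le 11/8$, define

$$\Gamma(c)=\max_{J\in\mathbb Z}\big(J^2-cJ(J-2)\big),\qquad R(c)=\max\Big\{\frac{3\Gamma(c)}8,\ \frac{\Gamma(c)+1}3\Big\}. \tag{1}$$

We first show that BudgetPacking achieves competitive ratio

$$\min\{\,c\,(1+(k-1)\eta),\ R(c)\,\}$$

(Theorem 6). For $c=1+\epsilon$, this improves the bound of [2] at every positive error and caps it at about $3/(8\epsilon)$. Another setting of the algorithm's parameter gives ratio $1+(k-1)\eta$.

We then prove that for $c\le 41/35$, equivalently $R(c)\ge3$, the robustness $R(c)=\frac38\Gamma(c)$ is exactly optimal in the worst case over $k$ (Corollary 9). For example, the optimal robustness is $4.5375$ at consistency $1.1$, and $8.26875$ at consistency $1.05$. The threshold $41/35$ belongs to the problem: for $41/35<c\le11/8$, the optimum is strictly larger than $\frac38\Gamma(c)$. In that range we determine it only to within $1/8$.

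Last, we show that the coefficient $k-1$ cannot be lowered, and that our ratio is within a constant factor of optimal for all $k$, $\eta$ and $c\le 11/8$ simultaneously (Theorem 10).

In terms of techniques, a locking scheme reduces an arbitrary input of unknown length to subproblems in which identical items arrive in batches of known length. In each subproblem, the algorithm opens at most $R$ bins per unit of volume received, which gives robustness. Some of these bins must then be filled without leaving room for the predicted items. The core of the analysis is a sharp bound on their number.

### 1.2 Related Work

Without predictions, the optimal ratio lies between $1.54278$ [4] and $1.57829$ [3]. A recent preprint reports an upper bound of $1.57822$ [10]. Bin packing with untrusted advice was studied in [1], with consistency guarantees no better than $1.5$. Berg and Kamali [6] studied frequency predictions for bin covering. Prophet, random-order and sample-based models are the subject of [13], whereas our inputs are adversarial.

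The closest work is [2]. From it we take the model, the use of placeholders from a packing of the prediction, and the separate treatment of unpredicted sizes. Theorem 10 generalizes its two-size lower bound. Our linear program is that of Gilmore and Gomory [8]. Lemma 7 adapts the classical method for lower bounds from batches of identical items [12], in the weighted form of Balogh, Békési and Galambos [5]. The smallest items in Theorem 8(ii) are modelled on the powers of $1/7$ used in [5].

## 2 Model and Predictions

We scale bins to capacity 1, so item sizes lie in $\{1/k,2/k,\dots,1\}$, where $k\ge2$. For a sequence $\sigma$ of $n$ items, let $f_x$ be the fraction of items of size $x$, and let $\mathrm{OPT}(\sigma)$ be the optimal number of bins. The *volume* of $\sigma$ is its total size, which lies between $n/k$ and $\mathrm{OPT}(\sigma)$.

The algorithm does not know $n$. It receives predictions $f'_x\in[0,1]$, which need not sum to 1. The error is $\eta=\sum_x|f_x-f'_x|$.

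An algorithm has competitive ratio $\rho(\eta)$ if, for every prediction, its cost is at most $\rho(\eta)\,\mathrm{OPT}(\sigma)+o(n)$. For randomized algorithms, cost means expected cost. The algorithm is *$c$-consistent* if it has ratio $c$ on inputs with $\eta=0$, and *$r$-robust* if it has ratio $r$ on all inputs. Let $R^*_k(c)$ be the infimum of the robustness of $c$-consistent algorithms, and let $R^*(c)=\sup_k R^*_k(c)$.

A *type* $C$ is a nonempty multiset of sizes with sum at most 1. Its elements, counted with multiplicity, are its *placeholders*. There are at most $k$ of them, and $C_x$ denotes the number of size $x$.

Throughout, $\alpha=c-1$. For $1<c\le11/8$, let $z_0=c/\alpha=1+1/\alpha$, and let $\delta\le1/2$ be the distance from $z_0$ to the nearest integer. Then

$$\Gamma(c)=\max_{J\in\mathbb Z}\,(2cJ-\alpha J^2)=cz_0-\alpha\delta^2. \tag{2}$$

Since $z_0\ge 11/3$, the maximum is attained at some $J\ge4$. Hence $\Gamma$ is strictly decreasing. We have $\Gamma(41/35)=8$ and $\Gamma(11/8)=5$. It follows that $R(c)\ge2$, and that $R(c)=\frac38\Gamma(c)$ exactly when $c\le41/35$.

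## 3 Budget Packing

The algorithm BudgetPacking$(R)$ has a parameter $R\ge2$. Each item passes through three steps as soon as it arrives.

**Routing.** Before the input starts, compute a basic optimal solution of

$$\min\sum_C y_C\quad\text{subject to}\quad \sum_C C_x\,y_C=f'_x\ \text{ for all }x,\qquad y\ge0. \tag{3}$$

At most $k$ types have $y_C>0$, and we call them *active*. Items of a size $x$ with $f'_x=0$ are *special*. They are packed separately by NextFit.

A placeholder of size $x$ in an active type $C$ has *share* $y_C/f'_x$, so the shares for each predicted size sum to 1. The $j$-th item of size $x$ is routed to a placeholder of that size whose item count so far is less than $j$ times its share. One exists, because these counts sum to $j-1$. Thus a placeholder of size $x$ in $C$ receives at most $ny_Cf_x/f'_x+1$ items in total.

**Batching.** Each active type has *groups* numbered $m=1,2,\dots$, and each group has its own bins. Suppose a placeholder receives an item while it holds no lock. It then locks the lowest-numbered group $m$ of its type that is unlocked and that it has not used before. It sends this item and its next $m-1$ items to that group, and then releases the lock. These $m$ items form a *batch*.

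However the input is interleaved, group $m$ therefore sees at most $k$ batches, one after another. Each consists of $m$ equal items, except that the last may be unfinished. The item sizes of these batches sum to at most 1.

**Packing.** A group keeps a state $(S,P,D)$, initially $(0,0,0)$, where $S$ is the sum of the item sizes of its batches so far. Group $m$ owns $\lceil Pm\rceil$ *shared* bins. These have load at most $S$, so each has room for one item of every later batch. The group also owns about $Dm$ *dense* bins, each used by a single batch. A bin is charged only when it receives an item.

> **Algorithm 1.** Serving a batch of items of size $s$ in group $m$, from state $(S',P',D')$.
>
> 1. Set $S=S'+s$, $\ a=\lfloor S/s\rfloor$ and $b=\lfloor 1/s\rfloor$.
> 2. If $P'+Ras\ge1$, set $d=0$. Otherwise set $d=\dfrac{1-P'-Ras}{b-a}$.
> 3. Set $P=\min\{1,\ P'+Rs-d\}$ and $D=D'+d$.
> 4. As the items arrive, put one in each of the $\lceil P'm\rceil$ old shared bins. Then put up to $a$ in each of $\lceil Pm\rceil-\lceil P'm\rceil$ new shared bins. Put the remaining items in new dense bins, $b$ per bin.

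**Example 1.** Let $R=3$ and $m=900$, and let batches of sizes $0.1$, $0.15$ and $0.75$ arrive in this order. The first batch has volume 90 and uses 200 shared and 70 dense bins. The second has volume 135 and adds 346 shared and 59 dense bins. The third brings the number of shared bins to 900. The ratio is 3 after each of the first two batches, and $1029/900<1.15$ at the end.

### 3.1 Analysis of BudgetPacking

We begin with the basic properties of a group.

**Lemma 1.** *Algorithm 1 is well defined and produces a feasible packing. Every state satisfies $P+D\le RS$, with equality if $P<1$. If $d>0$, then $d<Rs<1$, $\ P'<P<1$, and*

$$P'+a(Rs-d)+bd=1. \tag{4}$$

*Group $m$ uses at most $(P+D)m+2k+1$ bins.*

*Proof.* We have $bs>1/2$, so $Rbs>1$. If $P'+Ras<1$, then $0<1-P'-Ras<Rs(b-a)$. Thus $b>a$ and $0<d<Rs<1$. Also $P'<P=P'+Rs-d<1$, and (4) is the definition of $d$. The statement about $P+D$ follows by induction from step 3, since $P$ never decreases.

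Old shared bins reach load at most $S'+s=S$, and new ones at most $as\le S$. Since $S\le1$, the packing is feasible.

In all cases $P'+a(P-P')+bd\ge1$. The shared bins can therefore take

$$a\lceil Pm\rceil-(a-1)\lceil P'm\rceil\ \ge\ m-bdm-(a-1)$$

items of the batch. Since $a\le b$, the batch opens at most $dm+2$ dense bins. Summing over at most $k$ batches and adding the shared bins gives the last claim. ∎

Since $P\le1$, consistency is governed by $D$. For the next three lemmas, fix $1<c\le11/8$, write $R=R(c)$ and $\Gamma=\Gamma(c)$, and define

$$\theta=\max\{R/3,\,1\},\qquad \beta=R-\theta,\qquad \Phi(x)=\frac{x-\beta x^2}{1-x}.$$

By (1), $\Gamma=\min\{8R/3,\,3R-1\}$. Consequently,

$$\Gamma=2R+\beta,\qquad 1\le\beta\le 2R/3. \tag{5}$$

We first bound $D$ while $S$ is small, by tracking wasted space.

**Lemma 2.** *Every reachable state with $S\le c/(2R)$ satisfies $D\le\Phi(S)$.*

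*Proof.* We use induction on the batches. The initial state satisfies the claim. The derivative of $\Phi$ is $(1-2\beta x+\beta x^2)/(1-x)^2$. It is positive on $[0,c/(2R)]$, because there $2\beta x\le 2c/3<1$. This settles the steps with $d=0$.

Suppose $d>0$. Define $W=PS+D-S$, and define $W'$ likewise for the previous state. Since $P+D=RS$, we have $W=RS^2-S+D(1-S)$. Hence $D\le\Phi(S)$ is equivalent to $W\le\theta S^2$. The same equivalence holds for the previous state, so $W'\le\theta S'^2$. By (4),

$$W-W'=(Rs-d)(S-as)+d(1-bs).$$

It suffices to bound this by $\theta(S^2-S'^2)=\theta s(2S'+s)$. Both $S-as$ and $1-bs$ are less than $s$.

If $s\le S'$, then $W-W'\le Rs^2\le3\theta s^2\le\theta s(2S'+s)$.

If $s>S'$, then $a=1$ and $S-as=S'$. Moreover $s<1/R\le1/2$, so

$$d\le\frac{1-2s}{b-1}\le\frac{1-2s}{1/s-2}=s\le\theta s.$$

Therefore $W-W'\le RsS'+d(s-S')\le3\theta sS'+\theta s(s-S')=\theta s(2S'+s)$. ∎

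The next inequality controls a single increase of $D$. It is here that the integrality in the definition of $\Gamma$ is used.

**Lemma 3.** *For every integer $J\ge3$ and every $0\le x\le c/(2R)$,*

$$c-Rx-R\max\{x,1/J\}\ \le\ (J-1)\big(\alpha-\Phi(x)\big). \tag{6}$$

*Proof.* Let

$$p(t)=\alpha t^2-2ct+\Gamma=\alpha\big((t-z_0)^2-\delta^2\big).$$

This polynomial is negative exactly on $(z_0-\delta,z_0+\delta)$, an interval that contains no integer. Note also that $\alpha-\Phi(x)=(\beta x^2-cx+\alpha)/(1-x)$.

*Case 1: $x\ge1/J$.* Put $t=1/x$ and $I=\lceil t\rceil\le J$. The left side of (6) is $(ct-2R)/t\ge0$, and by (5),

$$\alpha-\Phi(x)=\frac{p(t)+ct-2R}{t(t-1)}.$$

It suffices to prove (6) with the factor $I-1$ in place of $J-1$. That inequality is equivalent to

$$-(I-1)\,p(t)\le(I-t)(ct-2R).$$

This is clear if $p(t)\ge0$. Otherwise $I-1\le z_0$ and $z_0+\delta\le I$, so

$$-(I-1)p(t)=\alpha(I-1)(z_0+\delta-t)(t-z_0+\delta)\le(I-t)\,c\,(t-z_0+\delta).$$

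Finally, $c(t-z_0+\delta)\le ct-\Gamma+1\le ct-2R$, by (2), (5) and $c\delta\le1$.

*Case 2: $x<1/J$, and either $J=3$, or $J=4$ and $R\ge3$.* Here $R\ge J-1$ and $\Phi(x)\le x$. It therefore suffices to show $1-(J-2)\alpha\le R/J$. The integers 4 and 6 in (2) give $\Gamma\ge8(1-\alpha)$ and $\Gamma\ge12(1-2\alpha)$. Since $\Gamma\le8R/3$, we get $1-\alpha\le R/3$ and $1-2\alpha\le 2R/9\le R/4$.

In the remaining cases $x<1/J$. Put $h=1-Jx\in(0,1]$. Let $F$ be the right side of (6) minus the left side, multiplied by $J^2(1-x)$. Expanding with (5) gives

$$F=(J-1)p(J)+\big[cJ(J-2)-2(J-1)\beta-(J-3)R\big]h+\big[(J-1)\beta-R\big]h^2. \tag{7}$$

We must show $F\ge0$.

*Case 3: $J=4$ and $R<3$.* Now $\beta=R-1$ and $p(4)=8c+3R-17$, so

$$F=3p(4)+\big(p(4)+23-10R\big)h+(2R-3)h^2.$$

For $R\le2.3$, all coefficients are nonnegative. For $2.3\le R\le3$, we use $p(5)=15c+3R-26\ge0$, which gives $p(4)\ge(21R-47)/15$. Substituting this bound yields a lower bound on $F$ that is affine in $R$. At $R=2.3$ its coefficients are nonnegative. At $R=3$ it equals $(48-89h+45h^2)/15$, which is positive because $89^2<4\cdot48\cdot45$.

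*Case 4: $J\ge5$.* Let $\kappa=3\theta-R\in[0,1]$ and $z=2J/(2-h)>J$. Define

$$Q=(1-h/2)^2p(z)=p(J)+(cJ-\Gamma)h+\Gamma h^2/4,$$

$$H=\theta(J-3-h)+\kappa\big(1-(J-2)h/4\big).$$

Comparing coefficients with (7) shows that

$$F=(J-2)Q+p(J)+hH.$$

We claim that $H\ge(J-1)(2-h)/4$. Both sides are affine in $h$, so we check the endpoints. At $h=0$, we have $H\ge J-3\ge(J-1)/2$. At $h=1$, we have

$$H\ge J-4-\frac{\kappa(J-6)}4\ge J-4-\frac{J-5}4\ge\frac{J-1}4.$$

Hence $F\ge0$ if $p(z)\ge0$. Otherwise $J\le z_0-\delta<z<z_0+\delta$, and so

$$-p(z)=\alpha(z-z_0+\delta)(z_0+\delta-z)\le\alpha(z-J)=\frac{\alpha Jh}{2-h}.$$

From $J\le z_0$ we get $\alpha J(J-2)\le\alpha(J-1)^2\le J-1$. Therefore $-(J-2)Q\le(J-1)h(2-h)/4\le hH$, and again $F\ge0$. ∎

**Lemma 4.** *Every reachable state satisfies $D\le\alpha$.*

*Proof.* By induction, assume $e=\alpha-D'\ge0$, and consider a step with $d>0$. Put $u=as$ and $J=b-a+2\ge3$. We have $u>S-s=S'$. We also have $u>1/J$, because $s>1/(b+1)$ and

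$$aJ-(b+1)=(a-1)(b+1-a)\ge0.$$

Since $P'=RS'-D'$, the definition of $d$ reads

$$(J-2)d=c-e-RS'-Ru.$$

The left side is positive, so $2RS'<c$. Lemma 2 then gives $e\ge\alpha-\Phi(S')$. By Lemma 3 with $x=S'$, we obtain $c-RS'-Ru\le(J-1)e$. Thus $d\le e$, that is, $D\le\alpha$. ∎

We now pass from one group to the whole input and bring in the prediction error.

**Lemma 5.** *Let $R\ge2$ and $1\le c\le2$, and suppose that $D\le c-1$ in every reachable state. Then the cost of BudgetPacking$(R)$ is at most*

$$\min\{c(1+(k-1)\eta),\,R\}\cdot\mathrm{OPT}(\sigma)+O(k^2\sqrt n+k^3).$$

*Proof.* For an active type $C$, let $N_C$ be the largest number of items routed to one of its placeholders. Let $t$ be the largest integer with $t(t+1)/2\le N_C$. The batches of a placeholder have distinct lengths, so it completes at most $t$ of them. When it chooses a group, at most $k-1$ groups are locked. Hence only groups numbered at most $t+k\le G:=\sqrt{2n}+k$ are used, and their numbers sum to at most $N_C+kG$.

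*The bound $R$.* By Lemma 1, the completed batches of a group use at most $R$ bins per unit of volume, plus $2k+1$ bins. There are at most $kG$ groups overall. At most $k^2$ batches are unfinished. Each has at most $G$ items, and each item adds at most one bin. NextFit uses at most two bins per unit of volume, plus one. The cost is thus at most $R\cdot\mathrm{OPT}(\sigma)+O(k^2G)$.

*The bound in terms of $\eta$.* For $f'_x>0$, write $q_x=f_x/f'_x$, and let

$$U=\sum_{C\text{ active}}y_C\max_{x\in C}q_x+\sum_{x:\,f'_x=0}f_x.$$

Since $P+D\le c$, type $C$ uses at most $cN_C+O(kG)$ bins. The routing rule gives $N_C\le ny_C\max_{x\in C}q_x+1$, and a special item costs at most one bin. So the cost is at most $cnU+O(k^2G)$. With $v=\mathrm{OPT}(\sigma)/n$, it remains to prove

$$U\le(1+(k-1)\eta)\,v.$$

Replacing each maximum by a sum shows that $U\le1\le kv$. We may therefore assume $\eta\le1$.

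Let $w$ be an optimal dual solution of (3). It maximizes $\sum_x w_xf'_x$ subject to every type having total weight at most 1. Replacing $w_x$ by $\max\{0,\max_{z\le x}w_z\}$ preserves feasibility, since the items of a type can be shrunk or deleted. It also does not lower the objective. We may thus assume $w_x\ge w_0\ge0$ for all $x$, where $w_0:=w_{1/k}\le1/k$.

By complementary slackness, each active type $C$ has weight exactly 1. The placeholders other than one maximizing $q_x$ have total weight at most $1-w_0$. With sums taken over placeholders, this gives

$$\max_{x\in C}q_x-\sum_{x\in C}w_xq_x\le(1-w_0)\Big(\max_{x\in C}q_x-\min_{x\in C}q_x\Big)\le(1-w_0)\sum_{x\in C}|q_x-1|.$$

Multiply by $y_C$ and sum over $C$. For special sizes, use $f_x-w_xf_x\le(1-w_0)f_x$. We obtain

$$U\le\sum_xw_xf_x+(1-w_0)\eta.$$

Let $\mu n$ be the number of bins that hold $k$ items in an optimal packing of $\sigma$. Each has weight $kw_0$, so $\sum_xw_xf_x\le v-\mu(1-kw_0)$. Counting items gives $k\mu\le1$ and $1\le(k-1)v+\mu$. Using $\eta\le1$, we conclude that

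$$\begin{aligned}U&\le v-\eta\mu(1-kw_0)+(1-w_0)\eta\\&=v+\eta\big(1-\mu-w_0(1-k\mu)\big)\ \le\ v+\eta(k-1)v.\end{aligned}$$

This proves the lemma. ∎

**Theorem 6.** *For $1<c\le11/8$, BudgetPacking$(R(c))$ has competitive ratio*

$$\min\{c(1+(k-1)\eta),\ R(c)\}.$$

*BudgetPacking$(k)$ has competitive ratio $\min\{1+(k-1)\eta,\ k\}$. In both cases the additive term is $O(k^2\sqrt n+k^3)$, uniformly over predictions.*

*Proof.* The first claim follows from Lemmas 4 and 5. If $R=k$, then $Rs\ge1$ for every size $s$. Hence $D=0$ throughout, and Lemma 5 applies with $c=1$. ∎

**Time complexity.** Program (3) is solved once. Its flow formulation allows this in time polynomial in $k$ and the encoding length of the prediction [7, 11]. Each item is then served with a number of arithmetic operations polynomial in $k$.

## 4 Impossibility Results

Our main lower bounds rest on the following counting argument.

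**Lemma 7.** *Let $x_1<\dots<x_h$ be sizes with sum at most 1, and give them weights $w_1,\dots,w_h$. Let $\sigma_i$ consist of $N$ items of each of the sizes $x_1,\dots,x_i$, in this order. Suppose that*

- *$\mathrm{OPT}(\sigma_i)\le v_iN+O(1)$ for each $i<h$, and*
- *every bin containing only sizes among $x_i,\dots,x_h$ has weight at most $B_i$, where $B_1\ge\dots\ge B_h\ge0$.*

*Then every $c$-consistent, $r$-robust algorithm satisfies*

$$\sum_{i=1}^h w_i\le cB_h+r\sum_{i<h}(B_i-B_{i+1})\,v_i.$$

*Proof.* Predict frequency $1/h$ for each $x_i$. Let $X_i$ be the expected cost on $\sigma_i$, with $X_0=0$. A bin opened by an item of size $x_i$ has final weight at most $B_i$. Hence

$$N\sum_iw_i\le\sum_iB_i(X_i-X_{i-1})=B_hX_h+\sum_{i<h}(B_i-B_{i+1})X_i.$$

The prediction is correct for $\sigma_h$, and $\mathrm{OPT}(\sigma_h)\le N$, so $X_h\le cN+o(N)$. Robustness gives $X_i\le rv_iN+o(N)$ for $i<h$. Divide by $N$ and let $N\to\infty$. ∎

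For $R\ge 3$, the estimates of Lemma 2 are tight when each size is about the sum of the earlier ones and lies just above the reciprocal of an integer. This suggests an input whose sizes double.

**Theorem 8.** *Let $1<c\le11/8$, and let $J\ge4$ attain the maximum in (2).*

*(i) If $L\ge1$ is an integer and $k\ge(L+2)2^LJ$, then $R^*_k(c)\ge\frac38\big(\Gamma(c)-J2^{-L}\big)$.*

*(ii) If $c>41/35$, then $R^*(c)>\frac38\Gamma(c)$.*

*Proof.* Fix integers $L\ge1$ and $T\ge0$. Put $M=2^LJ$, $\ s_i=2^{-i}/J$ and $t_l=(M+1)^{-l}$. We use the $L+T+2$ *nominal* sizes

$$t_T<\dots<t_1<s_L<\dots<s_0<1-2/J,$$

where the sizes $t_l$ are absent if $T=0$. Their sum is $1-\gamma$, with $\gamma=t_T/M$. Assume $k\gamma\ge L+T+2$. Each actual size is the least multiple of $1/k$ strictly above its nominal size. The actual sizes are then distinct and sum to at most 1.

*Optimal costs.* For a prefix of the input, a *bundle* consists of one item of each size in the prefix. The bundle ending at $t_l$ has nominal size $t_{l-1}/M-\gamma$, and the bundle ending at $s_i$ has nominal size $2s_i-\gamma$. Their actual sizes are at most $t_{l-1}/M$ and $2s_i$, respectively. We take these numbers as the values $v$ in Lemma 7. Except possibly for $2s_0$, they are reciprocals of integers, so packing whole bundles justifies the choice.

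Consider the prefix ending at $s_0$. An item of nominal size $s_0$ has size at most $1/J+1/k$. A bundle ending at $s_1$ omits two of the sizes, so its size is at most $1/J-2/k$. A bin can therefore hold $\lceil J/2\rceil$ of either kind together with $\lfloor J/2\rfloor$ of the other. Two bins hold $J$ of each, so $v=2s_0$ is valid as well.

*Weights.* The largest size and the sizes $s_i$ have weight equal to their nominal size. Size $t_l$ has weight $\omega t_l$, where $\omega=(M+1)/M$. The bounds $B$ are as follows.

- Items of the largest size exceed $1/2$. For this size we take $B=1-2/J$.
- In a bin with sizes from $s_i$ upward, all weights are multiples of $s_i$, and their sum is less than 1. We take $B=1-s_i$.
- In a bin with sizes from $t_l$ upward, each weight divided by $\omega$ is a multiple of $t_l$, since a weight $j/M$ becomes $j/(M+1)$. It is also less than the size of the item. We take $B=\omega(1-t_l)$.

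The differences of consecutive bounds are $s_i$ at size $s_i$, $\ 1/M$ at size $t_1$, and $t_{l-1}$ at size $t_l$ for $l\ge2$. We will also use

$$2\sum_{i=0}^Ls_i^2=\frac8{3J^2}-\frac2{3M^2}.$$

*(i)* Take $T=0$. Lemma 7 gives

$$1-\frac1M\le c\Big(1-\frac2J\Big)+\frac{8r}{3J^2}.$$

Multiplying by $J^2$ yields $8r/3\ge\Gamma(c)-J2^{-L}$.

*(ii)* Let $r=R^*(c)$, which is finite by Theorem 6. The inequality of Lemma 7 holds with this $r$ for every $T$, since $k$ may be taken as large as needed. Let $T\to\infty$, and use $\sum_{l\ge1}t_l=1/M$ and $\sum_{l\ge1}t_l^2=1/(M(M+2))$. We obtain

$$1+\frac1{M^2}\le c\Big(1-\frac2J\Big)+r\Big(\frac8{3J^2}+\frac1{3M^2}+\frac1{M^2(M+2)}\Big).$$

Equivalently,

$$\frac{8r/3-\Gamma(c)}{J^2}\ \ge\ \frac1{M^2}\Big(1-\frac r3-\frac r{M+2}\Big).$$

Suppose $r\le\frac38\Gamma(c)$. Then the left side is at most 0. Since $c>41/35$, we also have $r<3$, so the right side is positive for large $L$. This is a contradiction. ∎

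Theorems 6 and 8 together give the tradeoff.

**Corollary 9.** *For $1<c\le41/35$,*

$$R^*(c)=\lim_{k\to\infty}R^*_k(c)=\frac38\,\Gamma(c).$$

*In particular, $R^*(c)=\dfrac{3c^2}{8(c-1)}$ whenever $1/(c-1)$ is an integer that is at least 6. For $41/35<c\le11/8$,*

$$\frac38\Gamma(c)<R^*(c)\le\frac{\Gamma(c)+1}3\le\frac38\Gamma(c)+\frac18.$$

We next turn to the dependence on the error.

**Theorem 10.** *Let $k\ge3$ and $\alpha\ge0$, and consider any $(1+\alpha)$-consistent algorithm.*

*(i) Its ratio on inputs of error 1 is at least $k-k(k-1)\alpha$. In particular, no algorithm has ratio $1+\lambda\eta$ with $\lambda<k-1$.*

*(ii) For $0<\eta\le2$, its ratio on inputs of error at most $\eta$ is at least $\min\{\eta k/4,\ 1/(8\alpha)\}$, where $1/0=\infty$.*

*Proof.* Let $1\le\ell<k/2$ be an integer, and put $g=\ell/k$. Present $\ell N$ items of size $1/k$, followed by $N$ items of size $1-g$, and predict the frequencies of this whole sequence. Its optimum is $N$. The first part alone has optimum $\lceil gN\rceil$ and error $2/(\ell+1)$.

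Let $X_1$ and $X_2$ be the expected costs after the two parts. A bin opened in the second part has load $1-g$, so $N\le X_1+(1-g)(X_2-X_1)$. By consistency, the ratio $r$ on the first part satisfies

$$r\ge\frac{g-\alpha(1-g)}{g^2}.$$

The choice $\ell=1$ proves (i).

For (ii), take $\ell=\max\{\lfloor2/\eta\rfloor,\lceil2\alpha k\rceil\}$. The error is then at most $\eta$, and $g\ge2\alpha$, so $r\ge k/(2\ell)$. This bound is trivial if $\ell\ge k/2$. Since $\ell\le\max\{2/\eta,\,4\alpha k\}$, the claim follows. ∎

Since $R(c)<1/\alpha$, Theorems 6 and 10 show that for all $\alpha\le3/8$, the best ratio of a $(1+\alpha)$-consistent algorithm at error at most $\eta$ is $\Theta(1+\min\{\eta k,1/\alpha\})$. BudgetPacking attains it without knowing $\eta$.

## 5 Extensions

### 5.1 Fixed Capacity and Very Small Consistency Loss

Corollary 9 concerns capacities that are large compared with $1/\alpha$. The answer is also exact in the opposite regime, where the lower bound of [2] is $(1-\alpha k)k/2$.

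**Theorem 11.** *If $k\ge4$ and $0\le\alpha\le1/(2k-2)$, then $R^*_k(1+\alpha)=k-k(k-1)\alpha$.*

*Proof.* The lower bound is Theorem 10(i). For the upper bound, run BudgetPacking with $R=k-k(k-1)\alpha\ge k/2\ge2$. A step with $d>0$ needs $Ras<1$, and hence $as=1/k$. Since $as>S'$, this can happen only in the first batch of a group, with $s=1/k$. In that case $d=(1-R/k)/(k-1)=\alpha$. Thus $D\le\alpha$ always, and Lemma 5 applies. ∎

### 5.2 Items with Arbitrary Sizes

Lemmas 1–4 use $k$ only to bound the number of placeholders in a type. Suppose that sizes are arbitrary reals in $(0,1]$ and that the prediction has finite support, over which (3) is formed. The counting in Lemma 5 is then unchanged, with an additive term $O(\sqrt{\mathrm{OPT}(\sigma)})$ whose constant depends on the support. When $\eta=0$, we have $U=\sum_Cy_C\le\mathrm{OPT}(\sigma)/n$. So BudgetPacking$(R(c))$ remains $c$-consistent and $R(c)$-robust. The inputs of Theorem 8 belong to this model, so its optimal robustness is also $\frac38\Gamma(c)$ for $1<c\le41/35$.

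## 6 Conclusion

We determined the Pareto frontier of online bin packing with frequency predictions for all robustness values of at least 3, and the optimal linear error bound for 1-consistent algorithms.

Two questions remain. The first is the exact frontier for $c>41/35$, where Theorem 8(ii) shows that different inputs take over. A complete answer would include, for $c\ge1.58$, the optimal ratio without predictions, which is a long-standing open problem. The second is the exact optimal ratio at each intermediate error, which we have determined only up to a constant factor.
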